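\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hyp}{\mathcal{H}^{\rm hyp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\eps}{\varepsilon}

\title[Closed geodesics through a regular point]{Closed geodesics through a
regular point on translation surfaces: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Pan and Su proved that only finitely many regular points of a
translation surface lie on no closed geodesic. Their proof rests on theorems of
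Eskin--Mirzakhani--Mohammadi and Eskin--Filip--Wright. We give a short proof by
double counting, which needs only Masur's quadratic upper bound for saddle
connections and a covering theorem of Vorobets. The proof also bounds the number
of exceptional points in terms of the stratum. In addition, we show by plane
geometry that surfaces in hyperelliptic components have no exceptional points,
without any classification of orbit closures.
\end{abstract}

\maketitle

\section{Introduction}

A translation surface is a closed surface obtained from plane polygons by gluing
sides in pairs by translations. Its metric is flat away from finitely many
singularities, and one would like to know which of the remaining, regular, points
lie on a closed geodesic. Closed geodesics are required to miss the
singularities, and are then automatically simple. Following \cite{ADJZ}, we call
a regular point \emph{oblivious} if it lies on no closed geodesic.

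Masur \cite{Mas86} showed that closed geodesics exist in a dense set of
directions. Boshernitzan, Galperin, Kr\"uger and Troubetzkoy \cite{BGKT} showed
that they are dense in phase space, and Vorobets \cite{Vor1,Vor2} that the
oblivious points have measure zero. Nguyen, Pan and Su \cite{NPS} then proved
that there are only finitely many oblivious points, and gave examples where one
exists. Any finite number can occur \cite{ADJZ}.

The main purpose of this paper is to give a simple proof of the finiteness
theorem \cite[Theorem 1]{NPS}, in a uniform form.

\begin{maintheorem}\label{thm:finite}
A translation surface has only finitely many oblivious points. Their number is at
most a constant $K(\kappa)$ that depends only on the stratum $\Hc(\kappa)$ of the
surface.
\end{maintheorem}

The proof in \cite{NPS} uses the structure theory of orbit closures
\cite{EM,EMM} to show that oblivious points are periodic points. It then quotes
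the finiteness of periodic points \cite{EFW}, and treats torus covers separately.
We use none of this. Our proof of finiteness quotes two much older results,
Theorems \ref{thm:masur} and \ref{thm:vor} below, and is otherwise elementary. It
involves no moduli space and no case distinction.

There are two more theorems in \cite{NPS}. We state them in the same order.

\begin{maintheorem}\label{thm:dich}
If a regular point of a translation surface lies on a closed geodesic, then the
closed geodesics through it have directions dense in $\RP$, and their union is
dense in the surface.
\end{maintheorem}

\begin{maintheorem}\label{thm:hyp}
On a surface in $\Hyp(2g-2)$ or $\Hyp(g-1,g-1)$, $g\geq2$, every regular point
lies on infinitely many closed geodesics, with directions dense in $\RP$.
\end{maintheorem}

In \cite{NPS}, Theorem \ref{thm:hyp} is proved in five cases, using Theorem
\ref{thm:dich} and Apisa's classifications of orbit closures and periodic points
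(see for instance \cite{Ap1,Ap2}). We give one direct argument for all surfaces.

We do not claim a new proof of Theorem \ref{thm:dich}. For completeness we
include a condensed form of the argument of \cite{NPS}, which still depends on
\cite{EMM}. Without \cite{EMM} we obtain only a weaker statement, Proposition
\ref{prop:sector}. Theorems \ref{thm:finite} and \ref{thm:hyp} are proved
independently of Theorem \ref{thm:dich}.

\subsection*{Outline}
\begin{enumerate}
\item For Theorem \ref{thm:finite}, take $k$ oblivious points and count the short
segments between them on linear images of the surface. The key observation is
that two segments ending at the same oblivious point are separated by a
singularity. With Masur's bound, this shows that on a suitable image half of the
points are at mutual distance at least of order $k^{-1/2}$. Discs of about that
radius around them cover a definite area. For large $k$ this is impossible,
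because cylinders of bounded circumference fill almost all of the surface.

\item For Theorem \ref{thm:dich}, a point that misses an interval of directions
becomes oblivious in a limit of linear images, and by \cite{EMM} the marked
surface is itself such a limit.

\item For Theorem \ref{thm:hyp}, we enclose a given point in smaller and smaller
regions, each bounded by a saddle connection and its image under the
hyperelliptic involution. The process can stop only by producing a closed
geodesic through the point.
\end{enumerate}

Several of the ideas are borrowed. The circle average in Lemma \ref{lem:average}
is standard in counting problems \cite{Mas90,EMa}. Spreading out a large finite
set by an averaging argument is familiar from work on Glasner's lemma for the
circle \cite{Gla,AP}. Cutting a hyperelliptic surface along pairs of saddle
connections comes from \cite{Ngu} and \cite[\S6]{NPS}. The new steps are the use
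of Lemma \ref{lem:between} in a double count, and Lemma \ref{lem:triangle}.

\section{Background}

\subsection{Segments and cylinders}
Let $X$ be a translation surface of area one, and $\Sigma$ its set of
singularities. Marked points are allowed and count as singularities. A torus with
$\Sigma=\emptyset$ has no oblivious points, so we assume $\Sigma\neq\emptyset$.
Write $2\pi m_x$ for the total angle at a point $x\in X$, and put
$m=\sum_{x\in\Sigma}m_x$. This number depends only on the stratum $\Hc(\kappa)$.

A \emph{segment} is an oriented straight path of positive length that has no
singularity except possibly at its ends. For points or finite subsets $A,B$ of
$X$, let $N(A,B;R)$ be the number of segments from $A$ to $B$ of length at most
$R$. A \emph{saddle connection} is a segment from $\Sigma$ to $\Sigma$. Straight
paths have constant velocity, so a segment from a regular point to itself runs
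along a closed geodesic. Thus
\begin{equation}\label{eq:obl}
\text{there is no segment from an oblivious point to itself.}
\end{equation}

A \emph{cylinder} is a maximal open annulus filled by parallel closed geodesics.
It contains no oblivious point. Each of its two boundary components passes
through a singularity, where the cylinder occupies an angle $\pi$. Hence a family
of pairwise disjoint cylinders has at most $m$ members.

\subsection{Linear action}
A matrix $g\in\SL(2,\R)$ acts on the charts of $X$ and gives a surface $gX$ in
the same stratum. The two surfaces have the same points, segments, area and
oblivious points. A segment with displacement vector $v$ on $X$ has displacement
$gv$ on $gX$. We write $a_t=\mathrm{diag}(e^t,e^{-t})$, and $r_\theta$ for the
rotation by $\theta$.

\subsection{The two results used for Theorem \ref{thm:finite}}

\begin{theorem}[Masur \cite{Mas90}]\label{thm:masur}
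There is a constant $c\geq1$ such that
\[
\limsup_{R\to\infty}\frac{N(\Sigma,\Sigma;R)}{R^2}<c.
\]
\end{theorem}

Dozier \cite[Theorem 1.2 and the remark after it]{Doz} showed that $c$ can be
taken to depend only on the stratum. We need this only for the uniformity in
Theorem \ref{thm:finite}. Both statements extend to marked points: pass to a
double cover branched over $\Sigma$ and, if $|\Sigma|$ is odd, over one more
point that lies on no saddle connection.

\begin{theorem}[Vorobets {\cite[Theorem 1.4]{Vor1}}]\label{thm:vor}
Let $0<\eta<1$ and $L=(8m/\eta)^{2^{3m-1}}$. Every translation surface of area
one whose singularities have total angle $2\pi m$ contains pairwise disjoint
cylinders, of circumference at most $L$, whose total area is at least $1-\eta$.
\end{theorem}

\subsection{Results used only in Sections \ref{sec:dich} and \ref{sec:hyp}}
We will need the following classical facts.
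\begin{enumerate}[(a)]
\item The directions of cylinders are dense in $\RP$ \cite{Mas86}.
\item Only countably many directions carry a saddle connection. In any other
direction, every ray that does not run into a singularity is dense
\cite[\S1]{MT}.
\item At most $3m$ saddle connections can have pairwise disjoint interiors
\cite[Proposition 2.1]{Vor1}.
\item For $\rho>0$, the area one surfaces in a stratum with no saddle connection
shorter than $\rho$ form a compact set \cite{KMS}.
\end{enumerate}
The next statement is used only for Theorem \ref{thm:dich}. It is immediate from
the equidistribution of sectors \cite[Theorem 2.6]{EMM}.

\begin{theorem}[\cite{EMM}]\label{thm:emm}
Let $Z$ be a translation surface of area one, possibly with marked points, and
let $I$ be an interval of angles of positive length. There are $t_n\to\infty$ and
$\theta_n\in I$ such that $a_{t_n}r_{\theta_n}Z\to Z$ in the stratum of $Z$.
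\end{theorem}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

\subsection{Segments ending at an oblivious point}

\begin{lemma}\label{lem:between}
Let $q$ be oblivious, and let $x\neq q$ be any point of $X$. Then
\[
N(x,q;R)\leq N(x,\Sigma;R)+2m_x\qquad\text{for all }R>0.
\]
\end{lemma}

\begin{proof}
Take $n$ segments from $x$ to $q$ of length at most $R$. No two of them leave $x$
in the same direction, since the longer one would contain a segment from $q$ to
itself. So they cut the angle at $x$ into $n$ open sectors, of which at least
$n-2m_x$ have angle less than $\pi$.

Consider such a sector, bounded by segments with displacements $v$ and $v'$.
Suppose that no ray leaving $x$ in this sector meets $\Sigma$ within length $R$.
The plane triangle with vertices $0,v,v'$ lies in the closed disc of radius $R$
about $0$. Following the rays therefore maps it to $X$, and away from $0$ this
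map is a local translation that avoids $\Sigma$. The side $[v,v']$ is sent to a
segment from $q$ to itself, contrary to \eqref{eq:obl}. Hence each of these
sectors contains the initial direction of a segment from $x$ to $\Sigma$ of
length at most $R$.
\end{proof}

\begin{corollary}\label{cor:count}
Let $p\neq q$ be oblivious and let $c$ be as in Theorem \ref{thm:masur}. For all
large $R$, both $N(p,\Sigma;R)$ and $N(p,q;R)$ are at most $cR^2$.
\end{corollary}

\begin{proof}
Summing Lemma \ref{lem:between} over $x\in\Sigma$ gives
\[
N(p,\Sigma;R)=N(\Sigma,p;R)\leq N(\Sigma,\Sigma;R)+2m.
\]
Taking $x=p$ gives $N(p,q;R)\leq N(p,\Sigma;R)+2$. Now apply Theorem
\ref{thm:masur}.
\end{proof}

\subsection{Short segments are rare on average}

\begin{lemma}\label{lem:average}
Let $\mathcal F$ be a family of segments that has at most $cR^2$ members of
length at most $R$, for all large $R$. Fix $\rho>0$. The number of members of
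$\mathcal F$ that have length at most $\rho$ on $a_tr_\theta X$, averaged over
$\theta\in[0,2\pi]$, is at most $2c\rho^2+o(1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\ell_1\leq\ell_2\leq\cdots$ be the lengths of the segments on $X$, and
$\phi_1,\phi_2,\dots$ their angles with the horizontal. Then
$\ell_j\geq\sqrt{j/c}$ for all but finitely many $j$. On $a_tr_\theta X$, the
length of the $j$-th segment is at least
\[
\max\bigl(e^{-t}\ell_j,\ e^t\ell_j|\cos(\theta+\phi_j)|\bigr).
\]
This can be at most $\rho$ only if $\ell_j\leq R:=\rho e^t$, and then only for a
proportion at most $\rho e^{-t}/\ell_j$ of the angles $\theta$. For large $t$ the
average is therefore at most
\[
\rho e^{-t}\Bigl(O(1)+\sum_{j\leq cR^2}\sqrt{c/j}\Bigr)
\leq\rho e^{-t}\bigl(O(1)+2cR\bigr)=2c\rho^2+o(1).\qedhere
\]
\end{proof}

\subsection{Oblivious points crowd together}
Let $P$ be a finite set of oblivious points, and let $Y=gX$ with $g\in\SL(2,\R)$.
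Call $p\in P$ \emph{$\eps$-isolated on $Y$} if no segment of length at most
$2\eps$ on $Y$ joins $p$ to another point of $P\cup\Sigma$.

\begin{lemma}\label{lem:crowd}
With $\eta$ and $L$ as in Theorem \ref{thm:vor}, the number of points of $P$ that
are $\eps$-isolated on $Y$ is at most $(\eta+2mL\eps)/(\pi\eps^2)$.
\end{lemma}

\begin{proof}
Let $p$ be $\eps$-isolated. A shortest path from $p$ to the rest of $P\cup\Sigma$
is a segment, so it is longer than $2\eps$. Following rays from $p$ thus gives a
local translation $\varphi$ from the plane disc $\{|u|<2\eps\}$ to $Y$, with
$\varphi(0)=p$. If $\varphi(u)=\varphi(v)$ with $|u|,|v|<\eps$, then moving both
points by $-v$ gives $\varphi(u-v)=p$, and \eqref{eq:obl} forces $u=v$. Hence the
open balls of radius $\eps$ about the $\eps$-isolated points have area
$\pi\eps^2$ each. They are also pairwise disjoint.

Apply Theorem \ref{thm:vor} to $Y$. It gives at most $m$ cylinders, and none of
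them contains a point of $P$. So the balls meet each cylinder only within
distance $\eps$ of its boundary, in a region of area at most $2L\eps$. Their
total area is therefore at most $\eta+2mL\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Let $P$ be a set of $k\geq1$ oblivious points, and put
\[
\eta=\frac1{32c},\qquad \eps=\frac1{\sqrt{16ck}}.
\]
Each $p\in P$ gives $k$ families of segments: those from $p$ to $\Sigma$, and
those from $p$ to each other point of $P$. By Corollary \ref{cor:count}, Lemma
\ref{lem:average} applies to all $k^2$ families, and we use it with $\rho=2\eps$.
A point that is not $\eps$-isolated on $a_tr_\theta X$ is the starting point of a
segment of length at most $2\eps$ in one of these families. So the average number
of such points is at most $8c\eps^2k^2+o(1)=k/2+o(1)$.

Lemma \ref{lem:crowd} bounds the number of the remaining points, for every $t$
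and $\theta$. Letting $t\to\infty$, we obtain
\[
\frac k2\leq\frac{\eta+2mL\eps}{\pi\eps^2},
\qquad\text{that is,}\qquad \pi\eta\leq\eta+2mL\eps .
\]
Hence $\eps>\eta/(mL)$, which means that
\[
k<64\,c\,m^2L^2\leq(256\,c\,m)^{8^m+2}.
\]
So the set of oblivious points is finite. With Dozier's choice of $c$, the bound
depends only on the stratum. \qed

\section{Proof of Theorem \ref{thm:dich}}\label{sec:dich}

Fix a nonempty open interval $J\subset\RP$. Let $E_J$ be the set of regular
points that lie on no closed geodesic with direction in $J$. Choose a compact
interval $I$ of positive length such that, for each $\theta\in I$, the rotation
$r_\theta$ takes some direction in $J$ to the vertical.

\begin{lemma}\label{lem:limit}
Let $p\in E_J$. If $t_n\to\infty$, $\theta_n\in I$, and
$a_{t_n}r_{\theta_n}(X,p)\to(Y,q)$ in $\Hc(\kappa,0)$, then $q$ is oblivious on
$Y$.
\end{lemma}

\begin{proof}
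The lengths of the closed geodesics through $p$ are bounded below. So are their
angles with the vertical on $r_{\theta_n}X$, uniformly in $n$. Hence their
lengths on $a_{t_n}r_{\theta_n}X$ tend to infinity uniformly. But a cylinder of
$Y$ containing $q$ would persist on all nearby marked surfaces, with bounded
circumference and with the marked point inside it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}, after {\cite[\S5]{NPS}}]
If $p\in E_J$ for some $J$, then Theorem \ref{thm:emm} lets us take $(Y,q)=(X,p)$
in Lemma \ref{lem:limit}, so $p$ is oblivious. Thus, if $p$ lies on a closed
geodesic, the closed geodesics through $p$ have dense directions.

Let $U\subset X$ be open and nonempty. In a direction without saddle connections,
one of the two rays from $p$ never meets $\Sigma$, so it enters $U$ by (b). All
rays from $p$ in nearby directions enter $U$ too, and one of them is closed.
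\end{proof}

The following weaker statement does not depend on \cite{EMM}.

\begin{proposition}\label{prop:sector}
For every nonempty open interval $J\subset\RP$, all but at most $K(\kappa)$
regular points of $X$ lie on a closed geodesic with direction in $J$.
\end{proposition}

\begin{proof}
Let $Z$ be the surface $X$ with $k$ distinct points of $E_J$ marked. Apply
Theorem \ref{thm:masur} and Lemma \ref{lem:average} to the saddle connections of
$Z$, with $\rho$ so small that the bound in the lemma is eventually less than
$|I|/2\pi$. For every large $t$ we find $\theta\in I$ such that $a_tr_\theta Z$
has no saddle connection of length at most $\rho$. By (d), a sequence of these
surfaces with $t\to\infty$ converges to a surface in $\Hc(\kappa)$ with $k$
distinct regular points marked. These points are oblivious by Lemma
\ref{lem:limit}, so $k\leq K(\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

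Let $X$ belong to a hyperelliptic component, with $\Sigma$ its set of zeros. We
use only the defining property of these components \cite{KZ}: there is an
involution $\tau$ of $X$ with derivative $-\mathrm{Id}$, the quotient map
$f\colon X\to S=X/\tau$ is onto a sphere, and $f(\Sigma)$ is a single point.

Fix a regular point $p$, and put $F=\{p,\tau p\}$ and $\Lambda=\Sigma\cup F$. We
now regard saddle connections as subsets of $X$, and write
$\hat\delta=\delta\cup\tau\delta$.

\begin{proposition}\label{prop:avoid}
If $\delta$ is a saddle connection disjoint from $F$, then some closed geodesic
through $p$ is disjoint from $\hat\delta$.
\end{proposition}

Call a saddle connection $\delta$ \emph{bad} if it is a counterexample to this
proposition. We will show that each bad saddle connection produces another one.

\subsection{Finding a triangle that misses $F$}
A \emph{polygon in $X$} is a convex plane polygon with a continuous map to $X$
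that is a local translation away from the vertices. The map need not be
injective. The polygon is \emph{empty} if no point other than a vertex is mapped
to $\Lambda$. We first recall a standard fact; compare \cite[Lemma 6.2]{NPS}.

\begin{lemma}\label{lem:slide}
Let $\sigma$ be a segment that meets $\Lambda$ exactly in its two endpoints.
Remove one endpoint, and push the rest of $\sigma$ in a fixed transverse
direction. Then it meets $\Lambda$ at some first positive time.
\end{lemma}

\begin{proof}
As $\Lambda$ is finite, it suffices to show that $\Lambda$ is met at all. Suppose
not. After a linear change of coordinates we have a map $\varphi$ from the strip
$[0,\infty)\times(0,1]$ to $X$ that is a local translation in the interior. It
sends only $(0,1)$ to $\Lambda$, and it extends continuously to $(0,0)$ with
$\varphi(0,0)\in\Lambda$.

Since $X$ has finite area, $\varphi(u)=\varphi(u+w)$ for two distinct interior
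points $u$ and $u+w$, where $w=(w_1,w_2)$ and $w_1\geq0$. This identity extends
to the convex set of all $u$ such that $u$ and $u+w$ are interior. By continuity
it holds at $u=(0,1)$ if $w_2\leq0$, and at $u=(0,0)$ if $w_2>0$. In both cases
$u+w$ is a point of the strip, other than $(0,1)$, that is sent to $\Lambda$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $\delta$ be bad. On each side of $\delta$ there is an empty triangle with base
$\delta$ and apex in $\Sigma$ that meets $\hat\delta$ only in its base and apex.
\end{lemma}

\begin{proof}
Draw $\delta$ as a horizontal segment $[B_-,B_+]$, with the chosen side above it.
Push it upwards until it first meets $\Lambda$, say at a point $A$ at height $h$.
The swept rectangle contains no point of $\Lambda$ at heights in $(0,h)$. It
contains no point of $\hat\delta$ at these heights either. Indeed, $\delta$ and
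$\tau\delta$ are horizontal and as long as the rectangle is wide, so one that met
it would have an endpoint in it. If $A\in\Sigma$, the triangle $T=B_-B_+A$ is as
required.

Assume that $A\in F$. Then $T$ meets $\hat\delta$ only in its base. Push
$(B_+,A]$ horizontally to the right until it first meets $\Lambda$, at a point
$A_+$. Likewise push $(B_-,A]$ to the left, to get a point $A_-$ (Figure
\ref{fig:pentagon}). Both points have height in $(0,h]$. So the pentagon
$\Pi=B_-B_+A_+AA_-$ is convex, possibly with angle $\pi$ at $A$, and it is empty
by construction. Every horizontal chord of $\Pi$ above the base meets $T$ and has
no singularity in its interior. If a regular point of such a chord were in
$\hat\delta$, the whole chord would be, including its points in $T$. Hence no
regular point of $\Pi$ above the base is in $\hat\delta$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1]
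\draw[dotted] (-2.625,0) -- (5.95,0) -- (4.75,2.4) -- (-0.825,2.4) -- cycle;
\draw[thick] (0,0) -- (3,0) -- (5.2,1.5) -- (1.8,2.4) -- (-1.8,1.1) -- cycle;
\draw (0,0) -- (1.8,2.4) -- (3,0);
\foreach \x in {(0,0),(3,0),(5.2,1.5),(1.8,2.4),(-1.8,1.1)}
  \filldraw \x circle (1.6pt);
\draw (0,0) node[below] {$B_-$} (3,0) node[below] {$B_+$}
      (1.5,0) node[below] {$\delta$} (1.8,2.4) node[above] {$A$}
      (5.2,1.5) node[right] {$A_+$} (-1.8,1.1) node[left] {$A_-$}
      (1.6,0.9) node {$T$};
\end{tikzpicture}
\caption{The pentagon $\Pi$ inside the swept region.}
\label{fig:pentagon}
\end{figure}

Suppose that $A_-$, $A$ and $A_+$ all map to $F$. Since $|F|\leq2$, two of them
map to the same point. The chord joining these two gives a closed geodesic
through $p$ or $\tau p$ that misses $\hat\delta$. Applying $\tau$ if necessary,
we contradict the assumption that $\delta$ is bad. So $A_+$ or $A_-$ maps to
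$\Sigma$, and the triangle with base $\delta$ and this apex is as required.
\end{proof}

\subsection{Descent on the sphere}
If $\tau\delta=\delta$, then $\tau$ reverses $\delta$ and $f(\delta)$ is a simple
arc. Otherwise $\delta$ and $\tau\delta$, being parallel, have disjoint
interiors. Since $f(\Sigma)$ is one point, $f(\delta)$ is then a Jordan curve.
For $\delta$ disjoint from $F$, let $D(\delta)$ be the component of
$S\setminus f(\delta)$ that contains $f(p)$.

\begin{lemma}\label{lem:descent}
If $\delta$ is bad, there is a bad saddle connection $\delta'$ with
$f(\inter\,\delta')\subset D(\delta)$ and $D(\delta')\subset D(\delta)$.
\end{lemma}

\begin{proof}
Put $D=D(\delta)$. Let $T$ be the triangle given by Lemma \ref{lem:triangle} on a
side of $\delta$ that projects into $D$. It misses $F$, and apart from its base
and apex it projects into $D$.

Take a path in $D$ from $f(p)$ to $f(\inter\,T)$, and let $x$ be its first point
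in $f(T)$. Then $x$ is not interior to $f(T)$, so it comes from an interior point
of a side $\delta'$ of $T$ other than the base. We have
$f(\inter\,\delta')\subset D$. Also $\tau\delta'\neq\delta'$, for otherwise $T$
and $\tau T$ would cover both sides of $\delta'$ and $x$ would be interior to
$f(T)$. Thus $f(\delta')$ is a Jordan curve.

This curve misses $f(\inter\,T)$. Otherwise $\delta'$ or $\tau\delta'$ would
contain a whole chord of $T$ parallel to $\delta'$, and hence an interior point
of $\delta$. That is impossible, because $f(\inter\,\delta')\subset D$.

So the connected set $f(\inter\,T)$ lies on one side of the Jordan curve, and
near $x$ it fills that side. Our path avoids $f(T)$ until it reaches $x$, so
$D(\delta')$ is the other side. Being open, $D(\delta')$ misses all of $f(T)$,
and in particular $f(\delta)$. Therefore $D(\delta')\subset D$.

Finally, a closed geodesic through $p$ that missed $\delta'\cup\tau\delta'$ would
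project into $D(\delta')\subset D$, and so would miss $\hat\delta$. Hence
$\delta'$ is bad.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avoid}]
Starting from a bad saddle connection $\delta_0$, Lemma \ref{lem:descent} gives
an infinite sequence $\delta_0,\delta_1,\dots$ with
$f(\inter\,\delta_j)\subset D(\delta_i)$ whenever $i<j$. These saddle connections
have pairwise disjoint interiors, contrary to (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}
Suppose that no closed geodesic through $p$ has direction in some nonempty open
interval $J\subset\RP$. The same then holds for $\tau p$. Choose $\theta\in J$
that carries no saddle connection. By (a) there are cylinders $C_n$ with
directions in $J$ tending to $\theta$, and these cylinders miss $F$. Choose a
saddle connection $\delta_n$ that joins the two boundary components of $C_n$
inside $C_n$, and winds around so many times that the directions of the
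$\delta_n$ also tend to $\theta$. By Proposition \ref{prop:avoid} there is a
closed geodesic $\gamma_n$ through $p$ that is disjoint from $\delta_n$.

Pass to a subsequence so that the directions of the $\gamma_n$ tend to some
$\phi\notin J$, and the initial directions of the $\delta_n$ tend to that of a
ray leaving a singularity in direction $\theta$. This ray never meets $\Sigma$
again, so it is dense by (b). In particular it crosses transversally a short
segment through $p$ in direction $\phi$. For large $n$, the saddle connection
$\delta_n$ follows the ray past this crossing, and $\gamma_n$ follows the short
segment. So $\delta_n$ meets $\gamma_n$, a contradiction. \qed

\end{document}
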